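\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\supp}{supp}

\title{Sumsets Are Hard to Distinguish from\\ Sets Without Large Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Abboud, Fischer, Safier and Wallheimer proved that deciding whether a set $S$ has the form $A+A$ is NP-complete, and asked how well the largest sumset contained in $S$ can be approximated. We show that the trivial approximation ratio is essentially optimal, and that in finite groups this remains true when $S$ is itself a sumset. For every $\eps>0$, given a set $S$ of at least $n^{1-\eps}$ elements in a group of order $n$, it is NP-hard to tell whether $S$ is a sumset or contains no sumset with more than $n^\eps$ elements. This holds over $\F_p^d$ for every fixed prime $p$, and over groups of prime order. Over the integers we obtain the same gap, where in the first case $S$ becomes a sumset after deleting a polynomially small fraction of its elements.
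\end{abstract}

\section{Introduction}

A subset $S$ of an abelian group is a \emph{sumset} if $S=A+A=\{a+b:a,b\in A\}$ for some set $A$, which we call a \emph{root} of $S$. Much of additive combinatorics describes ways in which sumsets differ from arbitrary sets, and it is natural to ask whether an algorithm can detect the difference. Granville asked for an efficient recognition algorithm~\cite[Problem~4.11]{CL07}. Alon, Granville and Ubis~\cite{AGU10}, working in groups of prime order, asked whether sumsets carry some structure that can be identified quickly.

Abboud, Fischer, Safier and Wallheimer~\cite{AFSW25} showed that exact recognition is NP-complete, both over $\Z$ and over $\F_p^d$. Their theorem leaves room for a useful approximate theory. Every set produced by their reductions contains an interval or an affine subspace that is a sumset and fills a constant fraction of the universe. So one could still hope for an efficient test that accepts all sumsets and rejects all sets in which no substantial part is a sumset. Their paper closes by asking about the corresponding optimization problem.

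\begin{definition}[The Maximum Sumset Problem]
Given a subset $S$ of an abelian group $\G$, find a largest sumset contained in $S$. We denote its size by
\[
\val(S)=\max\{|A+A| : A\subseteq \G,\ A+A\subseteq S\}.
\]
The size $n$ of an instance is $|\G|$ if $\G$ is finite. If $\G=\Z$, we assume that $S\subseteq\{0,\dots,n-1\}$.
\end{definition}

\begin{question}[\cite{AFSW25}]
How well can the Maximum Sumset problem be approximated in polynomial time?
\end{question}

If $\val(S)>0$, then $S$ contains a one-element sumset $\{a\}+\{a\}$. Returning it achieves the ratio $|S|\le n$. Can one do substantially better, at least when $S$ is promised to be a sumset?

\subsection{Results}

Our main theorem says that one cannot.

\begin{theorem}\label{thm:main}
Let $0<\eps<1/2$. Given a group $\G$ of order $n$ and a set $S\subseteq\G$ with $|S|\ge n^{1-\eps}$, it is NP-hard to distinguish between the following cases:
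\begin{description}
\item[\quad Yes:] $S$ is a sumset.
\item[\quad No:] Every sumset contained in $S$ has at most $n^\eps$ elements.
\end{description}
This holds \textup{(a)} for $\G=\F_p^d$, where $p$ is any fixed prime, and \textup{(b)} for $\G=\Z_n$, where $n$ is a prime given in the input.
\end{theorem}

Part (a) contains the finite field theorem of~\cite{AFSW25}, and part (b) is the setting of~\cite{AGU10}. Unless $\mathrm P=\mathrm{NP}$, every polynomial-time test that accepts all sumsets must also accept sets of size at least $n^{1-\eps}$ that contain no sumset larger than $n^\eps$. Such a set is not even a union of fewer than $n^{1-2\eps}$ sumsets.

Over the integers we prove the same gap with a slightly weaker Yes case.

\begin{theorem}\label{thm:int}
Let $0<\eps<1/2$. Given $S\subseteq\{0,\dots,n-1\}$ with $|S|\ge n^{1-\eps}$, it is NP-hard to distinguish between $\val(S)\ge(1-n^{-\eps/4})|S|$ and $\val(S)\le n^\eps$.
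\end{theorem}

The two theorems answer the question above.

\begin{corollary}
For every $\eps>0$, it is NP-hard to approximate the Maximum Sumset problem within a factor $n^{1-\eps}$, and hence within a factor $|S|^{1-\eps}$. This holds over $\Z$, over groups of prime order, and over $\F_p^d$ for every fixed prime $p$.
\end{corollary}

All our reductions are deterministic, and $n$ is polynomial in the size of the original instance. We make no attempt to optimize the degrees of these polynomials, which are very large.

\subsection{Related Work}

The closest earlier work is~\cite{AFSW25}. We take from it the division of the reduction into a \emph{positioning} step and a \emph{masking} step, although both need different constructions here. The problem of covering $S$ by $A+A$ with $|A|$ minimum is APX-hard~\cite{FFV09}. Chen, Nadimpalli, Randolph, Servedio and Zamir~\cite{CNRSZ24} proved that testing sumsets over $\F_2^d$ requires $\Omega(\sqrt n)$ queries. We know of no earlier inapproximability result for the Maximum Sumset problem beyond what follows directly from NP-hardness.

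Several ingredients of our proof have precedents. Embedding graphs into Cayley graphs by Sidon sets goes back to Babai and S\'os~\cite{BS85}, and related embeddings give the NP-hardness of Clique in circulant and other Cayley graphs~\cite{CGV98,GR17}. We reduce from the coloring problem of Feige and Kilian~\cite{FK98}, as derandomized by Zuckerman~\cite{Zuc07}. We also use graph products, a standard tool for amplifying gaps; see~\cite{CHHK14} for an application to covering edges by bicliques. Our masking lemma is similar in spirit to the additive randomized encodings of Halevi, Ishai, Kushilevitz and Rabin~\cite{HIKR23}, in which a sum reveals only limited information about its summands. Our lemma concerns supports rather than distributions, and must also control the sum of an encoding with itself. Finally, for groups of prime order we use \emph{balanced sets}, in which every element is the midpoint of two others~\cite{NQ08}. Bedert~\cite{Bed24} used these to construct small sets with no unique sum.

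\subsection{Technical Overview}

We start from a graph $G$ on $N$ vertices that either has a coloring with few colors or has only small independent sets. We want a set $S$ such that a coloring yields a root of $S$, while any large sumset inside $S$ yields a large independent set.

\paragraph{Step 1: Encoding Pairs as Sums}
Place the vertices on a Sidon set $U$, and let $S$ consist of the sums of non-adjacent pairs. Every independent set then gives a sumset inside $S$.

\paragraph{Problem 1: Positioning}
For the converse, we must exclude large sets $A$ with $A+A\subseteq S$ that have little to do with $U$. The positioning gadgets of~\cite{AFSW25} rely on the equality $A+A=S$, whereas we only have an inclusion. In Section~\ref{sec:pos} we append a short random tag to each element of a dense Sidon set. We show that any such $A$ is then covered by constantly many translates of $U$, and that each translate contributes either an independent set or constantly many elements.

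\paragraph{Problem 2: Masking}
The main difficulty is to cover \emph{all} of $S$. This takes many independent sets $X_\sigma$, indexed by labels $\sigma$. Once they are placed in a common root, the cross terms $X_\sigma+X_\tau$ must also belong to $S$, and they depend on the unknown coloring. In~\cite{AFSW25}, such terms are hidden inside intervals or subspaces. We cannot do this, since these are large sumsets themselves.

Instead, we hide cross terms among other cross terms. Suppose that the pairs of labels are grouped into \emph{patterns}, so that the union of $X_\sigma+X_\tau$ over a whole pattern does not depend on the coloring. In Section~\ref{sec:mask} we construct sets $B_\sigma$ in a small auxiliary group such that, for every $z$, the pairs $(\sigma,\tau)$ with $z\in B_\sigma+B_\tau$ form a union of constantly many whole patterns. The sumset of $\bigcup_\sigma B_\sigma\times X_\sigma$ can then be computed without the coloring.

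\paragraph{Step 2: Lexicographic Powers}
It remains to find patterns such that a union of constantly many of them still has no large clique. We work with $t$-tuples of vertices, and say that two tuples \emph{clash at level $j$} if they first differ in coordinate $j$ and their entries there are adjacent. If two tuples clash at level $j$, then their color vectors also first differ in coordinate $j$. So the cross term of two color classes contains clashes at only one level, and we can use one pattern for each level. A union of constantly many patterns still forbids the clashes at all other levels. As $t$ grows, the lost levels and the auxiliary group become negligible.

\paragraph{Additional Challenges for Prime Order}
The auxiliary group is a subgroup of $\G$, and groups of prime order have none to offer. In Section~\ref{sec:prime} we show that a cyclic group $\Z_Q$ can nevertheless be simulated exactly by small subsets of $\Z_n$, for a suitable prime $n$. The integer case follows by repeating the resulting instance periodically.

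\subsection{Conclusions and Open Questions}

Our results determine the approximability of the Maximum Sumset problem up to a factor $n^{\eps}$. Three questions remain open.

First, we do not know whether Theorem~\ref{thm:int} holds with $S$ an exact sumset in the Yes case. Our masking gives every sum many representations, which is impossible for the largest element of an integer sumset. Second, our No instances are far from sumsets when only deletions are allowed. How large a gap is hard if insertions are allowed as well? Third, our results concern the worst case, and do not address the question in~\cite{AFSW25} about recovering a random set $A$ from $A+A$.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\chi(G)$ and $\alpha(G)$ for the chromatic and independence numbers of a graph. For $S\subseteq H\times\Gamma$ and $z\in H$, the \emph{fiber} $S_z$ is $\{g\in\Gamma:(z,g)\in S\}$. For a symmetric and reflexive relation $R\subseteq X\times X$, let $\omega(R)$ be the largest size of a set $W$ with $W\times W\subseteq R$.

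We use the hardness of coloring in the following standard gap form.

\begin{theorem}[Feige--Kilian~\cite{FK98}, Zuckerman~\cite{Zuc07}]\label{thm:fk}
For every $\eta>0$, given a graph $G$ on $N$ vertices, it is NP-hard to distinguish between $\chi(G)\le N^\eta$ and $\alpha(G)\le N^\eta$.
\end{theorem}

We carry out our constructions in two settings at once. In the \emph{vector case} we fix a prime $p$, and call a group \emph{admissible} if it is a finite vector space over $\F_p$. In the \emph{cyclic case} we put $p=3$, and call a group admissible if it is cyclic of odd order. Constants may always depend on $p$.

A subset $U$ of an admissible group is a \emph{Sidon set} if $u+u'=v+v'$ with $u,u',v,v'\in U$ implies $\{u,u'\}=\{v,v'\}$, apart from the identities $u+u=v+v=0$ when $p=2$. It follows that
\begin{equation}\label{eq:diff}
\text{every nonzero element has at most two representations $u-u'$ with $u,u'\in U$.}
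\end{equation}
In particular, $|(U+s)\cap(U+s')|\le2$ whenever $s\ne s'$.

\begin{lemma}[Sidon Sets~\cite{ET41,BR60}]\label{lem:sidon}
In time $\poly(M)$ we can construct a Sidon set of size $M$ in an admissible group whose order is a power of $p$ and is $O(M^2)$.
\end{lemma}
\begin{proof}
In the vector case, let $\F$ be the smallest field of characteristic $p$ with at least $M$ elements. Take $M$ points of $\{(x,x^2):x\in\F\}$ if $p$ is odd, and of $\{(x,x^3):x\in\F\}$ if $p=2$. In the cyclic case, take the Erd\H os--Tur\'an set of $M$ nonnegative integers of size $O(M^2)$, and reduce it modulo the least power of $3$ that exceeds twice its maximum.
\end{proof}

\section{Positioning}\label{sec:pos}

For a map $\phi$ from a set $X$ to a group and a relation $R\subseteq X\times X$, write
\[
\phi[R]=\{\phi(x)+\phi(x'):(x,x')\in R\}.
\]
The following lemma gives an almost optimally dense Sidon set for which large sumsets inside $\phi[R]$ can only come from large cliques of $R$.

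\begin{lemma}[Positioning]\label{lem:pos}
For every $0<\delta\le1$ there is a constant $\kappa$ with the following property. Given a sufficiently large finite set $X$, we can construct in time $\poly(|X|)$ an admissible group $\Gamma$ of order $O(|X|^{2+\delta})$ and an injection $\phi:X\to\Gamma$ such that $U=\phi(X)$ is a Sidon set and, for every symmetric and reflexive $R\subseteq X\times X$ and every $B\subseteq\Gamma$,
\[
B+B\subseteq\phi[R]\qquad\text{implies}\qquad |B|\le\kappa\cdot\omega(R).
\]
\end{lemma}

\begin{proof}
Let $\phi_0:X\to\Gamma_0$ be a bijection onto a Sidon set from Lemma~\ref{lem:sidon}. Let $T$ be a group with $|X|^\delta\le|T|\le O(|X|^\delta)$. We take a vector space in the vector case, and a cyclic group whose order is a power of $5$ in the cyclic case. Then $\Gamma=\Gamma_0\times T$ is admissible. We put $\phi(x)=(\phi_0(x),r(x))$ for a map $r:X\to T$ chosen below. For every $r$, the image $U$ is a Sidon set.

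For $g=\phi(x)+\phi(y)$, write $\supp(g)=\{x,y\}$. If $p=2$, we use this notation only for $g\neq0$. The support is determined by the first coordinate of $g$, independently of $r$.

\paragraph{Choosing the Tags}
Let $k=\lceil9/\delta\rceil$. Call a tuple $(a_1,\dots,a_k,b_1,\dots,b_k)\in\Gamma^{2k}$ a \emph{grid} if $a_i\ne b_j$ and $a_i+b_j\in U+U$ for all $i,j$, and the $k^2$ sets $\supp(a_i+b_j)$ are pairwise disjoint.

Choose $r$ uniformly at random and fix a tuple. Its first coordinates determine the only possible supports. If these exist and are disjoint, then being a grid requires $k^2$ equations, each prescribing a value $r(x)+r(y)$, on disjoint sets of variables. Each equation holds with probability $1/|T|$. This includes the case $x=y$, which arises only when $|T|$ is odd. Since $|\Gamma|\le|X|^4$, the expected number of grids is at most
\[
|\Gamma|^{2k}|T|^{-k^2}\le|X|^{8k-\delta k^2}<1.
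\]
There are polynomially many tuples, and the probability for each is easy to compute given any partial assignment of $r$. The method of conditional expectations therefore finds, in polynomial time, a map $r$ with no grid. Fix this map.

\paragraph{Covering by Translates}
We claim that if $B+B\subseteq U+U$ and $a_1,\dots,a_k\in B$ are distinct, then there is a set $Y\subseteq X$ with $|Y|\le4k^2$ such that
\begin{equation}\label{eq:cover}
B\setminus\{a_1,\dots,a_k\}\subseteq\bigcup_{i\in[k],\ y\in Y}\bigl(U+\phi(y)-a_i\bigr).
\end{equation}
For $b\in B\setminus\{a_1,\dots,a_k\}$, let $Y(b)=\bigcup_i\supp(a_i+b)$. This is a nonempty set of size at most $2k$. Let $Y_0$ be the set of all $y$ such that $\phi(y)-\phi(y')=a_i-a_{i'}$ for some $y'\in X$ and $i\ne i'$. By~\eqref{eq:diff}, $|Y_0|\le2k^2$.

If $Y(b)$ avoids $Y_0$, then the $k$ sets $\supp(a_i+b)$ are pairwise disjoint. Indeed, subtracting $a_{i'}+b=\phi(x)+\phi(y')$ from $a_i+b=\phi(x)+\phi(y)$ would give $y\in Y_0$.

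Take a maximal sequence $b_1,\dots,b_\ell$ such that $Y_0,Y(b_1),\dots,Y(b_\ell)$ are pairwise disjoint, and let $Y$ be the union of these sets. There is no grid, so $\ell<k$ and $|Y|\le4k^2$. By maximality, every $Y(b)$ contains some $y\in Y$. This means that $a_i+b\in U+\phi(y)$ for some $i$, which proves~\eqref{eq:cover}.

\paragraph{Bounding One Translate}
Now suppose that $B+B\subseteq\phi[R]$, and let $B'=B\cap(U+s)$ for some $s\in\Gamma$.

If $2s=0$, let $W=\{x:\phi(x)+s\in B\}$. For distinct $x,x'\in W$ we have $\phi(x)+\phi(x')\in\phi[R]$, so $(x,x')\in R$ by the Sidon property. Hence $|B'|\le\omega(R)$.

If $2s\ne0$, then by~\eqref{eq:diff} at most two elements $a\in B'$ satisfy $a+s\in U$. Unless $|B'|<k+2$, we can choose distinct $a_1,\dots,a_k\in B'$ with $a_i+s\notin U$ and apply~\eqref{eq:cover} to $B'$. All the shifts $\phi(y)-a_i$ differ from $s$, so each of the at most $4k^3$ translates meets $U+s$ in at most two elements. Hence $|B'|\le k+8k^3\le9k^3$.

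Finally, either $|B|<k$, or~\eqref{eq:cover} applied to $B$ gives
\[
|B|\le k+4k^3\max\{\omega(R),9k^3\}\le37k^6\,\omega(R).\qedhere
\]
\end{proof}

\section{Masking}\label{sec:mask}

Let $\Sigma$ be a finite set of at least two \emph{labels}. A \emph{pattern} is a symmetric and reflexive relation on $\Sigma$. In the next lemma, it is essential that neither $c$ nor the bound on $|J(z)|$ depends on the number of patterns.

\begin{lemma}[Masking]\label{lem:mask}
There is a constant $c$, depending only on $p$, with the following property. Given patterns $\cP_1,\dots,\cP_t$ whose union is $\Sigma\times\Sigma$, we can construct in time $\poly(|\Sigma|,t)$
\begin{enumerate}[label=(\roman*)]
\item an admissible group $H$ whose order is a power of $p$ and at most $|\Sigma|^c$,
\item a nonempty set $B_\sigma\subseteq H$ for each $\sigma\in\Sigma$, and
\item a set $J(z)\subseteq[t]$ with $|J(z)|\le2000$ for each $z\in H$,
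\end{enumerate}
such that for all $z\in H$,
\begin{equation}\label{eq:mask}
\{(\sigma,\tau):z\in B_\sigma+B_\tau\}=\bigcup_{j\in J(z)}\cP_j.
\end{equation}
\end{lemma}

Each $B_\sigma$ will be a union of \emph{pieces}. The elements of a piece spell out a name for $\sigma$ in about half of their digits, and almost all other digits are free. Every piece has one partner whose free digits complement its own, so that their sum erases both names and can be aimed at a prescribed target. In any other sum of two pieces, both names survive in many digits. There are few enough such sums that all of them can be covered by targets.

\begin{proof}
Put $m=2000\lceil\ln|\Sigma|\rceil$, $f=m/1000$ and $\beta=10^{-7}$. Let $K$ be the least power of $p$ with $K\ge7\cdot4^{1/\beta}$.

\paragraph{Digits}
In the vector case, let $\Lambda$ be the vector space of order $K$, let $H=\Lambda^m$, and let $\cC=\{0\}$. In the cyclic case, let $\Lambda=\Z_K$, let $H=\Z_{K^m}$, and let $\cC=\{-2,-1,0,1\}\subseteq\Lambda$. In both cases $|H|=K^m$, which gives (i).

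Every $h\in H$ has \emph{digits} $h_1,\dots,h_m\in\Lambda$, namely its coordinates or its base-$K$ digits. For $I\subseteq[m]$, let $\Delta(I)$ be the set of elements whose digits outside $I$ vanish. For a word $w\in\Lambda^m$, let $w|_I$ be the element of $\Delta(I)$ whose digits agree with $w$ on $I$. We use two facts.
\begin{enumerate}[label=(D\arabic*)]
\item Elements whose nonzero digits lie in disjoint positions are added digit by digit. In particular, $\Delta(I)+\Delta(I')=\Delta(I\cup I')$ for disjoint $I,I'$.
\item For all $h,h',g,g'\in H$ and $l\in[m]$, we have $(h+h'-g-g')_l\in h_l+h'_l-g_l-g'_l+\cC$.
\end{enumerate}
For (D2) in the cyclic case, the digits below position $l$ contribute an integer strictly between $-2K^{l-1}$ and $2K^{l-1}$, so the carry lies in $\cC$.

\paragraph{Names}
Words in $\Lambda^m$ are added coordinatewise. Call two words \emph{near} if their difference has at least $\beta m$ entries in $\cC-\cC$. Since $|\cC-\cC|\le7$, the fraction of words near a given word is at most $2^m(7/K)^{\beta m}\le2^{-m}<|\Sigma|^{-3}$. We can therefore choose names $e(\sigma)\in\Lambda^m$ one at a time, so that $e(\sigma)$ is not near any word $e(\rho_1)+e(\rho_2)-e(\rho_3)$ formed from earlier labels, with repetitions allowed.

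It follows that $e(\sigma)+e(\tau)$ and $e(\sigma')+e(\tau')$ are not near whenever $\{\sigma,\tau\}$ and $\{\sigma',\tau'\}$ are distinct two-element sets. To see this, cancel the common label if there is one, and consider the last of the remaining labels to be named.

For $\sigma,\tau\in\Sigma$, define
\[
Z(\sigma,\tau)=\{z\in H: z_l\in e(\sigma)_l+e(\tau)_l+\cC\text{ for at least $f$ positions $l$}\}.
\]
Every $z$ lies in $Z(\sigma,\tau)$ for fewer than $2000$ two-element sets $\{\sigma,\tau\}$. Otherwise, the witnessing positions would form $2000$ subsets of $[m]$ of size $f$, any two sharing fewer than $\beta m$ elements. Their union would have at least $2000f-\binom{2000}{2}\beta m\ge1.8m$ elements, which is impossible.

Choose indices $j(\sigma,\tau)=j(\tau,\sigma)$ with $(\sigma,\tau)\in\cP_{j(\sigma,\tau)}$, taking $j(\sigma,\sigma)=1$ for all $\sigma$. We set
\[
J(z)=\{j(\sigma,\tau):z\in Z(\sigma,\tau)\}.
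\]
The preceding paragraph gives (iii).

\paragraph{Tasks}
A \emph{cell} is a set $v+\Delta([m]\setminus F)$ with $|F|=f$ and $v\in\Delta(F)$. By (D1), it consists of all elements that agree with $v$ on $F$. It is a \emph{cell of $(\sigma,\tau)$} if $v_l\in e(\sigma)_l+e(\tau)_l+\cC$ for all $l\in F$. Thus $Z(\sigma,\tau)$ is the union of the cells of $(\sigma,\tau)$, and their number is at most
\[
\binom mf4^f\le\exp\bigl((1+\ln4000)f\bigr)\le\exp(m/100).
\]
A \emph{task} consists of a pair $(\sigma,\tau)$, a cell of $(\sigma,\tau)$, and a pair $(\rho,\rho')\in\cP_{j(\sigma,\tau)}$. There are at most $|\Sigma|^4\exp(m/100)\le\exp(0.012m)$ tasks.

We greedily assign to each task a set $D\subseteq[m]$ of size $m/2$, so that the sets of any two tasks satisfy $2m/5\le|D\mathbin\triangle D'|\le3m/5$. There are at least $2^m/(m+1)$ candidates. By Hoeffding's inequality, each choice excludes at most $2^{m+1}\exp(-0.02m)$ of them. Since $\exp(0.008m)>2(m+1)$ for $m\ge2000$, the process succeeds. For two different tasks, each of $D$ and $[m]\setminus D$ now meets each of $D'$ and $[m]\setminus D'$ in at least $m/5$ positions.

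\paragraph{Pieces}
Consider a task with cell $v+\Delta([m]\setminus F)$, pair $(\rho,\rho')$ and assigned set $D$. Let $I=D\setminus F$ and $I'=[m]\setminus(D\cup F)$, so that $F,I,I'$ partition $[m]$. The task creates two pieces, which we call \emph{partners}:
\begin{align*}
P&=v+e(\rho)|_I-e(\rho')|_{I'}+\Delta(I'),\\
P'&=e(\rho')|_{I'}-e(\rho)|_I+\Delta(I).
\end{align*}
The piece $P$ has \emph{label} $\rho$ and \emph{name positions} $I$. The piece $P'$ has label $\rho'$ and name positions $I'$. Let $B_\sigma$ be the union of all pieces with label $\sigma$. It is nonempty because patterns are reflexive, which gives (ii).

By (D1), the sum of two partners is exactly the cell of their task:
\begin{equation}\label{eq:partner}
P+P'=v+\Delta([m]\setminus F).
\end{equation}
Now let $P_1,P_2$ be pieces with labels $\sigma,\tau$ that are not partners; they may be the same piece. We claim that
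\begin{equation}\label{eq:generic}
P_1+P_2\subseteq Z(\sigma,\tau).
\end{equation}
By (D1), every element of $P_1$ can be written as $h-g$, where $h_l=e(\sigma)_l$ and $g_l=0$ at all name positions $l$ of $P_1$. The same holds for $P_2$ and $\tau$. The two pieces have at least $m/5-2f\ge f$ name positions in common, so (D2) gives~\eqref{eq:generic}.

\paragraph{Correctness}
Suppose that $z\in B_\sigma+B_\tau$, so that $z\in P_1+P_2$ for pieces with labels $\sigma$ and $\tau$. If the pieces are not partners, then $j(\sigma,\tau)\in J(z)$ by~\eqref{eq:generic}, and $(\sigma,\tau)\in\cP_{j(\sigma,\tau)}$. If they are partners, let $(\sigma_0,\tau_0)$ be the first pair of their task. Then $z\in Z(\sigma_0,\tau_0)$ by~\eqref{eq:partner}, so $j(\sigma_0,\tau_0)\in J(z)$. Moreover, $(\sigma,\tau)\in\cP_{j(\sigma_0,\tau_0)}$ because patterns are symmetric. This proves the inclusion from left to right in~\eqref{eq:mask}.

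Conversely, let $j\in J(z)$ and $(\rho,\rho')\in\cP_j$. Then $z$ lies in a cell of some pair $(\sigma,\tau)$ with $j(\sigma,\tau)=j$. This pair, this cell and $(\rho,\rho')$ form a task, so $z\in B_\rho+B_{\rho'}$ by~\eqref{eq:partner}.

\paragraph{Running Time}
Both greedy procedures search through at most $K^m=\poly(|\Sigma|)$ candidates. The number of tasks is polynomial, and all pieces and all sets $J(z)$ can be listed explicitly.
\end{proof}

\section{Reduction from Graph Coloring}\label{sec:red}

We first combine the two lemmas into a reduction that works in both the vector case and the cyclic case.

\begin{lemma}[Reduction from Graph Coloring]\label{lem:red}
There is a constant $C\ge1$, depending only on $p$, such that the following holds for every fixed integer $t\ge2$. Given a graph $G$ on $N$ vertices, with $N$ sufficiently large, we can construct in time $\poly(N)$ admissible groups $H$ and $\Gamma$, a Sidon set $U\subseteq\Gamma$, and a set $S\subseteq H\times(U+U)$ such that:
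\begin{enumerate}[label=(\roman*)]
\item $|H|\le N^C$ is a power of $p$, $|\Gamma|\le N^{2t+2}$, and some fiber $S_z$ has at least $N^{2t}/4$ elements.
\item If $\chi(G)\le N^{1/t}$, then $S=A+A$ for some $A\subseteq H\times U$.
\item If $\alpha(G)\le N^{1/t}$, then $|B|\le N^C$ whenever $B\subseteq\Gamma$ and $B+B\subseteq S_z$ for some $z\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G=(V,E)$, $q=\lfloor N^{1/t}\rfloor$ and $X=V^t$. Two tuples $x,x'\in X$ \emph{clash at level $j$} if $j$ is the first coordinate in which they differ and $x_jx'_j\in E$. For $J\subseteq[t]$, let $R_J$ be the set of pairs $(x,x')$ that do not clash at any level outside $J$. This relation is symmetric and reflexive. A pair clashes at no more than one level, so $R_J=\bigcup_{j\in J}R_{\{j\}}$ for nonempty $J$.

The set of labels is $\Sigma=[q]^t\times[t]\times V$, so $|\Sigma|\le tN^2\le N^3$. For $j\in[t]$, the pattern $\cP_j$ consists of the pairs of labels $(a,i,u)$, $(a',i',u')$ that satisfy at least one of the following conditions:
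\begin{enumerate}[label=(P\arabic*)]
\item $a=a'$, or $j$ is the first coordinate in which $a$ and $a'$ differ.
\item $i=i'$, the vertices $u,u'$ are distinct and non-adjacent, and $a_l=a'_l$ for all $l<i$.
\end{enumerate}
These relations are symmetric and reflexive, and by (P1) they cover $\Sigma\times\Sigma$. Let $H$, $B_\sigma$ and $J(z)$ be given by Lemma~\ref{lem:mask}. Let $\Gamma$, $\phi$ and $U$ be given by Lemma~\ref{lem:pos} with $\delta=1/t$. We define $S$ by its fibers:
\[
S_z=\begin{cases}\phi[R_{J(z)}]&\text{if $J(z)\ne\emptyset$,}\\ \emptyset&\text{otherwise.}\end{cases}
\]
For fixed $t$, this takes polynomial time. Let $C=\max\{\lceil3c\rceil,2002\}$, where $c$ is the constant from Lemma~\ref{lem:mask}.

\paragraph{Size}
We have $|H|\le N^{3c}$ and $|\Gamma|=O(N^{2t+1})$, which is at most $N^{2t+2}$ for large $N$. Take labels $\sigma=(a,1,u)$ and $\tau=(a',2,u)$ with $a_1\ne a'_1$. This pair belongs only to $\cP_1$, so every $z\in B_\sigma+B_\tau$ has $1\in J(z)$. For such $z$, the relation $R_{J(z)}$ contains all pairs with $x_1\ne x'_1$. There are at least $N^{2t}/4$ unordered pairs of this kind, and their sums are distinct. This proves (i).

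\paragraph{Completeness}
Let $\psi:V\to[q]$ be a proper coloring, and write $\psi(x)=(\psi(x_1),\dots,\psi(x_t))$. For a label $\sigma=(a,i,u)$, define the possibly empty set
\[
X_\sigma=\{x\in X:\psi(x)=a\text{ and }x_i=u\}.
\]
We claim that for each $j\in[t]$,
\begin{equation}\label{eq:pattern}
\bigcup_{(\sigma,\tau)\in\cP_j}X_\sigma\times X_\tau=R_{\{j\}}.
\end{equation}
Both directions use the following observation: if $x,x'$ clash at level $l$, then $l$ is the first coordinate in which $\psi(x)$ and $\psi(x')$ differ.

Let $(\sigma,\tau)\in\cP_j$, and suppose that $(x,x')\in X_\sigma\times X_\tau$ clashes at level $l$. If (P2) held, then $x_i\ne x'_i$ would give $l\le i$. But $l<i$ is impossible because the colors agree below coordinate $i$, and $l=i$ is impossible because $x_i,x'_i$ are non-adjacent. So (P1) holds, and therefore $l=j$. This proves one inclusion.

Conversely, let $(x,x')\in R_{\{j\}}$. Let $i$ be the first coordinate in which they differ, or $i=1$ if $x=x'$. Put $\sigma=(\psi(x),i,x_i)$ and $\tau=(\psi(x'),i,x'_i)$, so that $(x,x')\in X_\sigma\times X_\tau$. If $x=x'$ or the pair clashes at level $j$, then (P1) holds. Otherwise $x_i,x'_i$ are distinct and non-adjacent, and (P2) holds. This proves~\eqref{eq:pattern}.

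Now take $A=\bigcup_{\sigma\in\Sigma}B_\sigma\times\phi(X_\sigma)$. By~\eqref{eq:mask} and~\eqref{eq:pattern}, for every $z\in H$,
\[
(A+A)_z=\bigcup_{\substack{\sigma,\tau\in\Sigma\\ z\in B_\sigma+B_\tau}}\phi[X_\sigma\times X_\tau]=\bigcup_{j\in J(z)}\phi[R_{\{j\}}]=S_z.
\]
This proves (ii).

\paragraph{Soundness}
Suppose that $\alpha(G)\le N^{1/t}$, and let $W\times W\subseteq R_J$. Fix a level $l\notin J$ and a prefix of length $l-1$. The $l$-th entries of the tuples in $W$ with this prefix form an independent set of $G$. At a level in $J$, there are at most $N$ possible entries. Hence
\[
\omega(R_J)\le N^{|J|}\alpha(G)^t\le N^{|J|+1}.
\]
Since $|J(z)|\le2000$, Lemma~\ref{lem:pos} shows that $B+B\subseteq S_z$ implies $|B|\le\kappa N^{2001}\le N^C$ for large $N$. This proves (iii).
\end{proof}

In the proofs below, we apply Lemma~\ref{lem:red} to the graphs of Theorem~\ref{thm:fk} with $\eta=1/t$. We may assume that $N$ exceeds any given constant.

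\subsection{Reduction for $\F_p^d$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Lemma~\ref{lem:red} in the vector case with $t=\lceil4C/\eps\rceil$, and output $S\subseteq\G=H\times\Gamma$. By (i),
\[
N^t\le N^{2t}/4\le|S|\le n\le N^{2t+2+C}.
\]
Thus $n^\eps\ge N^{4C}\ge4N^{C+2}\ge n/|S|$, so $|S|\ge n^{1-\eps}$.

If $\chi(G)\le N^{1/t}$, then $S$ is a sumset by (ii). Suppose that $\alpha(G)\le N^{1/t}$ and $A+A\subseteq S$. Every fiber satisfies $A_h+A_h\subseteq S_{2h}$, so $|A_h|\le N^C$ by (iii). Therefore $|A|\le N^{2C}$ and $|A+A|\le N^{4C}\le n^\eps$.
\end{proof}

\subsection{Reduction for Groups of Prime Order}\label{sec:prime}

We begin by constructing small subsets of a group of prime order that add like the elements of $\Z_Q$.

\begin{lemma}[Simulating a Subgroup]\label{lem:simulate}
Fix $d\ge6$. Let $Q\ge2$ and $M\ge Q^{2d+2}$ be coprime, with $M$ sufficiently large in terms of $d$. In time $\poly(M)$ we can find a prime $n$ with $M^d\le n\le2M^d$ and nonempty sets $Y_h,Z_h\subseteq\Z_n$, for $h\in\Z_Q$, such that:
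\begin{enumerate}[label=(\roman*)]
\item $Y_h+Y_{h'}=Z_{h+h'}$ for all $h,h'\in\Z_Q$.
\item $\sum_h|Z_h|\le M^4$.
\item The sets $Z_h$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
We give a construction that satisfies (i) and (ii) for every prime $n$ in the stated range, and then show that (iii) holds for some such prime. Implied constants may depend on $d$.

\paragraph{A Balanced Set}
Write $\lfloor x\rfloor_j=M^j\lfloor x/M^j\rfloor$. Consider the arithmetic progressions
\begin{align*}
W&=\{iM^{d-1}:0\le i\le3M\},\\
W_j(x)&=\{\lfloor x\rfloor_{j+1}+iM^j:-M\le i\le2M\}\qquad(0\le j\le d-2,\ \ x\in\{n,\,3M^d-n\}).
\end{align*}
Let $\Omega$ be their union. It consists of $O(M)$ integers between $0$ and $3M^d$.

For $j<d-2$, the two endpoints of $W_j(x)$ are inner points of $W_{j+1}(x)$. The endpoints of $W_{d-2}(x)$ are inner points of $W$, because $M^d\le x\le2M^d$. The endpoints $0$ and $3M^d$ of $W$ are congruent modulo $n$ to the two values of $x$, and $x$ is an inner point of $W_0(x)$. Consequently,
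\begin{equation}\label{eq:balanced}
\text{for each $\gamma\in\Omega$ there is $0\le j<d$ such that $\gamma+M^j$ and $\gamma-M^j$ lie in $\Omega$ modulo $n$.}
\end{equation}

Let $Y\subseteq\Z_{Qn}$ be the set of residues of the integers
\begin{equation}\label{eq:Y}
Q\gamma+\sum_{j=0}^{d-1}b_jM^j\qquad(\gamma\in\Omega,\ \ 0\le b_j<Q).
\end{equation}
Such a residue depends on $\gamma$ only modulo $n$. Identify $\Z_{Qn}$ with $\Z_Q\times\Z_n$ by the Chinese remainder theorem, and let $Y_h$ and $Z_h$ be the fibers of $Y$ and $Y+Y$. Since $|Y|=O(MQ^d)\le M^2$, property (ii) holds.

\paragraph{Addition}
Let $y,y'\in Y$ have parameters $\gamma,(b_j)$ and $\gamma',(b'_j)$, and choose $j$ for $\gamma$ as in~\eqref{eq:balanced}. For any $0\le b<Q$, write
\[
y+y'=\bigl(y+(b'_j-b)M^j\bigr)+\bigl(y'+(b-b'_j)M^j\bigr).
\]
The second summand lies in $Y$. In the first, the coefficient of $M^j$ is $b_j+b'_j-b$, which lies strictly between $-Q$ and $2Q$. We can bring it into the allowed range by replacing $\gamma$ with $\gamma\pm M^j$ if necessary, so the first summand lies in $Y$ too.

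Since $M$ and $Q$ are coprime, the second summand runs through all residues modulo $Q$ as $b$ varies. Hence all fibers are nonempty and $Z_{h+h'}\subseteq Y_h+Y_{h'}$. The reverse inclusion is immediate, which proves (i).

\paragraph{Disjointness}
Suppose that (iii) fails for $n$. Then there are integers $y_1,\dots,y_4$ of the form~\eqref{eq:Y} such that $y_1+y_2-y_3-y_4$ is divisible by $n$ but not by $Q$. Each $y_s$ lies between $0$ and $4QM^d$, so
\[
y_1+y_2-y_3-y_4=kn\qquad\text{with $|k|\le8Q$ and $Q\nmid k$.}
\]
For $1\le j<d$ we have $\lfloor3M^d-n\rfloor_j=3M^d-M^j-\lfloor n\rfloor_j$, because $M\nmid n$. So every element of $\Omega$ is the sum of a term $\eta\lfloor n\rfloor_j$, with $\eta\in\{-1,0,1\}$ and $1\le j<d$, and one of $O(M)$ integers that do not depend on $n$. It follows that $n$ satisfies an equation
\begin{equation}\label{eq:bad}
kn-Q\sum_{s=1}^4\eta_s\lfloor n\rfloor_{j_s}=w,
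\end{equation}
where $w$ belongs to a set of $O(M^4Q^d)$ integers that does not depend on $n$. Counting the choices of $k,\eta_s,j_s$ and $w$, there are $O(M^4Q^{d+1})$ such equations.

Fix one of them, and write $n=\sum_{i=0}^dn_iM^i$ in base $M$. The left side of~\eqref{eq:bad} equals
\[
\sum_{i=0}^dc_in_iM^i,\qquad\text{where}\quad c_i=k-Q\sum_{s:\,j_s\le i}\eta_s.
\]
Since $Q\nmid k$, we have $0<|c_i|\le12Q$. Given $n_0,\dots,n_{i-1}$, the equation determines $c_in_i$ modulo $M$, which leaves at most $12Q$ choices for $n_i$. So each equation has at most $(12Q)^{d+1}$ solutions.

In total, (iii) fails for $O(M^4Q^{2d+2})=O(M^5)$ primes. By the prime number theorem, there are more primes than this between $M^d$ and $2M^d$ when $M$ is large. We find a suitable one by trying them all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $d=\lceil20/\eps\rceil$ and $t=Cd(2d+2)$, and apply Lemma~\ref{lem:red} in the cyclic case. Write $H=\Z_Q$ and $\Gamma=\Z_g$. Here $Q\le N^C$ is a power of $3$, and $g$ is odd with $N^t\le g\le N^{2t+2}$.

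Let $M$ be the least positive integer not divisible by $3$ with $M^{d-17}\ge g$. Then
\[
M\ge N^{t/d}=N^{C(2d+2)}\ge Q^{2d+2},
\]
and $M^{d-17}\le2g$ for large $N$. Take $n$, $Y_h$ and $Z_h$ from Lemma~\ref{lem:simulate}, and put $Z=\bigcup_hZ_h$. We have
\[
8g|Z|^4\le8gM^{16}<gM^{17}\le n\le4gM^{17}.
\]
Choose $\lambda\in\Z_n$ such that
\begin{equation}\label{eq:lambda}
\lambda v\notin Z+Z-Z-Z\qquad\text{for all integers $v$ with $0<|v|\le4g$.}
\end{equation}
This is possible because each such $v$ is invertible modulo $n$ and excludes at most $|Z|^4$ values of $\lambda$. Note that $\lambda\ne0$.

View $U$ as a set of integers in $\{0,\dots,g-1\}$, and lift the fibers of $S$ to the integer sets
\[
\widetilde S_h=\{u+u':u,u'\in U,\ (u+u')\bmod g\in S_h\}\subseteq\{0,\dots,2g-1\}.
\]
The reduction outputs
\[
S^*=\bigcup_{h\in\Z_Q}\bigl(Z_h+\lambda\widetilde S_h\bigr)\subseteq\Z_n,
\]
where $\lambda\widetilde S_h=\{\lambda s:s\in\widetilde S_h\}$. All steps take time $\poly(N)$. Moreover, $|S^*|\ge N^{2t}/4\ge g/(4N^2)$, so
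\[
n/|S^*|\le16N^2M^{17}\le M^{18}\le n^\eps.
\]

\paragraph{Completeness}
Suppose that $\chi(G)\le N^{1/t}$, so that $S=A+A$ with $A\subseteq H\times U$. View the fibers $A_h\subseteq U$ as sets of integers. As $U$ is a Sidon set in $\Z_g$, the residue of $u+u'$ determines $\{u,u'\}$. Hence, over the integers,
\[
\widetilde S_h=\bigcup_{h'+h''=h}(A_{h'}+A_{h''}).
\]
Let $A^*=\bigcup_h(Y_h+\lambda A_h)$. Lemma~\ref{lem:simulate}(i) gives
\[
A^*+A^*=\bigcup_{h',h''}\bigl(Z_{h'+h''}+\lambda(A_{h'}+A_{h''})\bigr)=S^*.
\]

\paragraph{Soundness}
Suppose that $\alpha(G)\le N^{1/t}$ and $B+B\subseteq S^*$. For each $b\in B$, fix a representation $2b=z(b)+\lambda s(b)$ with $z(b)\in Z$ and $0\le s(b)<2g$. Since $n$ is odd, the pair $(z(b),s(b))$ determines $b$.

Fix $h$ and $z\in Z_h$, and consider elements $b,b'\in B$, possibly equal, with $z(b)=z(b')=z$. Write $b+b'=z'+\lambda s'$ with $z'\in Z_{h'}$ and $s'\in\widetilde S_{h'}$. Doubling this equation gives
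\[
\lambda\bigl(s(b)+s(b')-2s'\bigr)=2z'-2z.
\]
By~\eqref{eq:lambda}, we have $s(b)+s(b')=2s'$ over the integers, and then $z'=z$. Since the sets $Z_h$ are disjoint, $h'=h$.

Therefore the set $\{2^{-1}s(b)\bmod g:b\in B,\ z(b)=z\}$ has its sumset inside $S_h$. By Lemma~\ref{lem:red}(iii), it has at most $N^C$ elements. Each of them comes from at most two values $s(b)$. Summing over $z$, we get $|B|\le2|Z|N^C\le M^5$, and so $|B+B|\le M^{10}\le n^\eps$.
\end{proof}

\subsection{Reduction for $\Z$}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Take an instance $S\subseteq\Z_n$ of Theorem~\ref{thm:main}(b) with parameter $\eps/4$ and with $n$ large, and identify $\Z_n$ with $\{0,\dots,n-1\}$. Let $L=\lceil n^{\eps/2}\rceil$ and $n'=2Ln\le n^2$. We output
\[
S'=\{s+in:s\in S,\ 0\le i<2L\}\subseteq\{0,\dots,n'-1\}.
\]
Its size is $2L|S|\ge n'\cdot n^{-\eps/4}\ge(n')^{1-\eps}$.

\paragraph{Completeness}
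Suppose that $S=A+A$ in $\Z_n$, and let $A'=\{a+in:a\in A,\ 0\le i<L\}$. Then $A'+A'\subseteq S'$. For each $s\in S$, choose $a,b\in A$ with $a+b\equiv s\pmod n$. The set $A'+A'$ contains the $2L-1$ integers $a+b+in$ with $0\le i\le2L-2$. Hence
\[
\val(S')\ge\Bigl(1-\frac1{2L}\Bigr)|S'|\ge\bigl(1-(n')^{-\eps/4}\bigr)|S'|.
\]

\paragraph{Soundness}
Suppose that $\val(S)\le n^{\eps/4}$. Any sumset inside $S'$ reduces modulo $n$ to a sumset inside $S$, and each residue has $2L$ lifts in $S'$. Hence $\val(S')\le2Ln^{\eps/4}\le4n^{3\eps/4}\le(n')^\eps$.
\end{proof}

\end{document}
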